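\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{setup}[proposition]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Nh}{\mathcal{N}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\Ih}{\mathcal{I}}
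\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lau}[1]{(\!(#1)\!)}

\title{Asymptotic eigenfunctions on a vector bundle from the generalized kernel of the transport operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_\hbar=\hbar^2L+\hbar W+V\cdot\mathrm{id}_\Eh$ be a Schr\"odinger operator on a Hermitian vector bundle $\Eh$ and let $p$ be a non-degenerate minimum of $V$. Ludewig and Rosenberger proved that every eigenvalue of the harmonic approximation at $p$, whatever its multiplicity, gives rise to an orthonormal system of formal WKB eigenfunctions. We give a short, self-contained proof of their theorem, including the statement on half-integer powers of $\hbar$. A single recursion first deforms the generalized kernel of the transport operator into an invariant subspace and then diagonalizes the operator on this subspace.
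\end{abstract}

\section{Introduction}

This paper gives a short construction of formal eigenfunctions of WKB-type for
\[
H_\hbar=\hbar^2L+\hbar W+V\cdot\mathrm{id}_\Eh
\]
near a non-degenerate minimum of the potential $V$. Here $L$ is a Laplace type operator and $W$ is an endomorphism field on a vector bundle $\Eh$. The Witten Laplacian is the standard example, and such eigenfunctions are the local input for tunneling estimates.

For a simple eigenvalue of the harmonic approximation, the transport equations can be solved one after another; see \cite[Ch.~3]{DS}, or \cite{Guo} for a recent version with matrix potentials. At a multiple eigenvalue, the correct leading amplitudes are not known in advance, and half-integer powers of $\hbar$ may appear. Helffer and Sj\"ostrand \cite{HS} treated the scalar case with an FBI-transform and a formal spectral projection. Klein and Schwarz \cite{KS} replaced the transform by a rescaling. Their method was carried over to difference operators in \cite{KR} and to vector bundles by Ludewig and Rosenberger \cite{LR}, and it is the simplest one known to us. One passes to rescaled Taylor series, expands the resolvent in a Hermite basis, integrates it along a contour, determines the rank of the resulting projection and applies a formal version of Rellich's theorem. Parities are tracked through all these steps, and a last step returns from Taylor series to smooth sections. The Birkhoff normal form gives another approach to the eigenvalue expansions \cite{CV}.

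Our purpose is to show that the theorem of \cite{LR} (Thm.~\ref{main} below) follows directly from the transport equations, once they are written for a whole subspace of amplitudes. The subspace to start from is the \emph{generalized} kernel of the transport operator, which has the right dimension even when the kernel is too small. The recursion then runs on smooth sections and in integer powers of $\hbar$. It needs no rescaled operator, no Hermite polynomials and no resolvent. Of the inner product we compute only the leading term of a squared norm. This one term gives the normalization, the lowest power of $\hbar$ and the parity statement. We also prove the two results that \cite{LR} takes from the literature, namely the solvability of flat transport equations and the formal Rellich theorem. Apart from linear algebra and basic facts on ordinary differential equations, we quote only Borel's theorem and Laplace's method.

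The individual tools are known. The solution formula in Lemma~\ref{flat} is the usual one \cite{HS,DS,Lud}, and Prop.~\ref{split} is a form of Ludewig's correspondence between smooth solutions and finite jets \cite{Lud}. Lemma~\ref{lift} is Bloch's equation from degenerate perturbation theory \cite{Bloch}, with a nilpotent leading term allowed. The induction in Lemma~\ref{spectral} is the reduction process of \cite[Ch.~II]{Kato}, which Parusi\'nski and Rond \cite{PR} use for formal power series. Counting $\hbar$ with degree two is standard, see e.g.\ \cite{CV}. What we add is the way these tools are combined, and the parity argument in Section~\ref{secproof}.

\section{Outline of the Results}

Throughout, $(M,g)$ is a Riemannian manifold of dimension $n$ and $\Eh$ is a complex vector bundle over $M$ with a Hermitian metric $\gamma$. Integrals over $M$ refer to the Riemannian density. For a vector space $S$, we write $S\lau{\eps}$ for the formal Laurent series in $\eps$ with coefficients in $S$ and finitely many negative powers. Complex conjugation acts on $\C\lau{\eps}$ coefficientwise.

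\begin{setup}\label{setup}
Let $H_\hbar=\hbar^2L+\hbar W+V\cdot\mathrm{id}_\Eh$, where $W$ is a smooth symmetric endomorphism field and $V\in C^\infty(M,\R)$ has a non-degenerate minimum at $p$ with $V(p)=0$. The operator $L$ is symmetric on $\Gamma_c^\infty(M,\Eh)$ with respect to $\int_M\gamma[\cdot,\cdot]$ and of Laplace type, that is, locally
\[
L=-\sum\nolimits_{ij}g^{ij}\partial_i\partial_j+\sum\nolimits_j b_j\partial_j+c
\]
with smooth matrix-valued functions $b_j$ and $c$.
\end{setup}

Let $\lambda_1^2,\dots,\lambda_n^2$, with $\lambda_j>0$, be the eigenvalues of $\frac12\nabla^2V|_p$, and let $\mu_1,\dots,\mu_{\mathrm{rk}\,\Eh}$ be those of $W(p)$. In suitable orthonormal coordinates on $T_pM$, the \emph{local harmonic oscillator} is
\[
H_{p,\hbar}=-\hbar^2\sum\nolimits_j\partial_j^2+\hbar W(p)+\sum\nolimits_j\lambda_j^2x_j^2 .
\]
Its eigenvalues, counted with multiplicity, are the numbers $\hbar E_{\alpha,\ell}$ with
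\[
E_{\alpha,\ell}=\sum\nolimits_j(2\alpha_j+1)\lambda_j+\mu_\ell,\qquad \alpha\in\N_0^n,\quad 1\le\ell\le\mathrm{rk}\,\Eh .
\]

\begin{definition}[Admissible Pair]\label{adm}
Let $U$ be an open neighborhood of $p$ and $\phi\in C^\infty(U,\R)$. The pair $(U,\phi)$ is \emph{admissible} if the following holds.
\begin{enumerate}
\item $\phi$ solves $|\dd\phi|^2=V$, is positive on $U\setminus\{p\}$ and has a non-degenerate minimum $\phi(p)=0$.
\item $U$ is star-shaped with respect to $X:=2\grad\phi$: for each $q\in U$, the flow line $\Phi_t(q)$ of $X$ exists in $U$ for all $t\le0$ and tends to $p$ as $t\to-\infty$.
\end{enumerate}
\end{definition}

\begin{remark}
This is the meaning of star-shaped in \cite[Def.~2.2]{Lud}, on which \cite{LR} relies. In \cite{LR} the convergence to $p$ is left implicit; it is automatic for small backward invariant $U$. It cannot be dropped for large $U$. For example, take $U=S^1$, $\phi=1-\cos\theta$, $L=-\partial_\theta^2$, $W=0$ and the lowest eigenvalue. Then the first transport equation forces the amplitude $1/\cos(\theta/2)$, which is unbounded.
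\end{remark}

Fix an admissible pair and put $\Sh:=\Gamma^\infty(U,\Eh)$. By Laplace's method \cite[Thm.~7.7.5]{Hor}, for $f\in C_c^\infty(U)$ there is an asymptotic expansion
\begin{equation}\label{laplace}
\hbar^{-n/2}\int_U f\,e^{-2\phi/\hbar}\ \sim\ \Ih(f)\in\C[[\hbar]],
\end{equation}
and it depends only on the Taylor series of $f$ at $p$. Let $\chi\in C_c^\infty(U,[0,1])$ be equal to $1$ near $p$. For $u=\sum\hbar^ku_k$ and $v=\sum\hbar^lv_l$ in $\Sh\lau{\hbar^{1/2}}$, we set
\begin{equation}\label{form}
\langle u,v\rangle:=\Ih\bigl(\gamma[\chi u,\chi v]\bigr):=\sum\nolimits_{k,l}\hbar^{k+l}\,\Ih\bigl(\gamma[\chi u_k,\chi v_l]\bigr).
\end{equation}
This is a Hermitian form with values in $\C\lau{\hbar^{1/2}}$, independent of $\chi$.

We shall prove the following result, which is \cite[Thm.~2.7]{LR} together with the value of $K$ and the vanishing orders given there in Remark~2.8 and Thm.~5.12.

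\begin{theorem}[Ludewig--Rosenberger]\label{main}
Assume Setup~\ref{setup}, let $(U,\phi)$ be admissible and put $H_{\phi,\hbar}:=e^{\phi/\hbar}H_\hbar e^{-\phi/\hbar}$. Let $\hbar E_0$ be an eigenvalue of $H_{p,\hbar}$ of multiplicity $m_0$, and set
\[
D:=\{\,|\alpha| : E_{\alpha,\ell}=E_0\text{ for some }\ell\,\},\qquad K:=\tfrac12\max D .
\]
Then there are formal series
\[
\boldsymbol a_j=\hbar^{-K}\sum_{k\in\N_0/2}\hbar^ka_{j,k},\qquad
\boldsymbol E_j=\hbar\Bigl(E_0+\sum_{k\in\N/2}\hbar^kE_{j,k}\Bigr),\qquad j=1,\dots,m_0,
\]
with $a_{j,k}\in\Gamma^\infty(U,\Eh)$ and $E_{j,k}\in\R$, such that
\begin{enumerate}
\item $H_{\phi,\hbar}\boldsymbol a_j=\boldsymbol E_j\boldsymbol a_j$ for all $j$;
\item $\Ih\bigl(\gamma[\chi\boldsymbol a_i,\chi\boldsymbol a_j]\bigr)=\delta_{ij}$ for all $i,j$;
\item $a_{j,k}$ vanishes at $p$ to order at least $2(K-k)$;
\item if all elements of $D$ are even, then $\boldsymbol a_j\in\Sh\lau{\hbar}$, and if all are odd, then $\boldsymbol a_j\in\hbar^{1/2}\Sh\lau{\hbar}$. In both cases $\boldsymbol E_j\in\R[[\hbar]]$.
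\end{enumerate}
\end{theorem}

In Section~\ref{sectransport} we split off the generalized kernel of the transport operator. Section~\ref{secform} computes the leading term of $\langle u,u\rangle$. Section~\ref{secformal} is pure linear algebra and contains the recursion. The theorem is deduced in Section~\ref{secproof}.

\section{Notation and the Transport Operator}\label{sectransport}

Conjugation with $e^{-\phi/\hbar}$ replaces $\partial_j$ by $\partial_j-\hbar^{-1}\phi_j$, where subscripts on $\phi$ denote partial derivatives. The term of order $\hbar^0$ in $H_{\phi,\hbar}$ is $V-|\dd\phi|^2=0$. Therefore
\begin{equation}\label{defP}
H_{\phi,\hbar}=\hbar(E_0+P),\qquad P:=T+\hbar L,
\end{equation}
where the \emph{transport operator} $T:\Sh\to\Sh$ is locally given by
\begin{equation}\label{defT}
T=\sum\nolimits_{ij}g^{ij}(2\phi_i\partial_j+\phi_{ij})-\sum\nolimits_j\phi_jb_j+W-E_0 .
\end{equation}
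In particular, for any connection $\nabla$ on $\Eh$ there is an endomorphism field $A$ with $T=\nabla_X+A$.

Choose coordinates $x$ centered at $p$ with $g_{ij}(p)=\delta_{ij}$ in which the Hessian of $\phi$ at $p$ is diagonal. Comparing quadratic terms in $|\dd\phi|^2=V$ gives, after reordering,
\[
\phi=\tfrac12\sum\nolimits_j\lambda_jx_j^2+O(|x|^3),\qquad X=\sum\nolimits_j\bigl(2\lambda_jx_j+O(|x|^2)\bigr)\partial_j .
\]
Choose also a frame $(e_\ell)$ of $\Eh$ near $p$ with $W(p)e_\ell(p)=\mu_\ell e_\ell(p)$.

For $f\in\Sh$, let $\ord f\in\N_0\cup\{\infty\}$ be the order of vanishing at $p$, and put $\Sh_d:=\{f:\ord f\ge d\}$. The elements of $\Sh_\infty$ are called \emph{flat}. The operator $L$ lowers the order by at most two. By \eqref{defT}, $T$ preserves each $\Sh_d$, and on $\Sh_d/\Sh_{d+1}$ it is diagonal:
\begin{equation}\label{diag}
T(x^\alpha e_\ell)\equiv(E_{\alpha,\ell}-E_0)\,x^\alpha e_\ell \mod \Sh_{d+1},\qquad |\alpha|=d .
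\end{equation}
Thus $T$ is invertible on $\Sh_d/\Sh_{d+1}$ unless $d\in D$.

\begin{lemma}[Flat Sections]\label{flat}
The map $T:\Sh_\infty\to\Sh_\infty$ is bijective.
\end{lemma}

\begin{proof}
For $t\ge0$ and $q\in U$, let $G_t(q):\Eh_{\Phi_{-t}(q)}\to\Eh_q$ be the solution operator of the linear equation $(\frac{\nabla}{\dd s}+A)v=0$ along the curve $\Phi_s(q)$, $-t\le s\le0$. Then
\[
(\Theta_tf)(q):=G_t(q)\,f\bigl(\Phi_{-t}(q)\bigr)
\]
defines a semigroup on $\Sh$ which preserves $\Sh_\infty$ and satisfies $\partial_t\Theta_tf=-T\Theta_tf=-\Theta_tTf$.

Choose $\rho,\kappa>0$ with $X(x)\cdot x\ge\kappa|x|^2$ for $|x|\le\rho$. The balls $B_t:=\{|x|\le\rho e^{-\kappa t}\}$ then satisfy $\Phi_{-s}(B_t)\subset B_{t+s}$ for $s,t\ge0$. Fix $k\in\N_0$. By the chain and product rules, there is $C\ge1$ with
\[
\|\Theta_sf\|_{C^k(B_t)}\le C\,\|f\|_{C^k(B_{t+s})}\qquad\text{for } 0\le s\le1,\ t\ge0 .
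\]
Iterating, we get $\|\Theta_tf\|_{C^k(B_0)}\le C^{t+1}\|f\|_{C^k(B_t)}$. If $f$ is flat, the last norm decays faster than every exponential in $t$, so $\|\Theta_tf\|_{C^k(B_0)}=O(e^{-t})$. Any compact subset of $U$ is mapped into $B_0$ by some $\Phi_{-s}$. Since $\Theta_{s+t}=\Theta_s\Theta_t$, the same estimate holds on that subset.

Hence $\int_0^\infty\Theta_tf\,\dd t$ converges locally uniformly with all derivatives and is flat. Integrating $\partial_t\Theta_tf=-T\Theta_tf=-\Theta_tTf$ shows that $f\mapsto\int_0^\infty\Theta_tf\,\dd t$ is a two-sided inverse of $T$ on $\Sh_\infty$.
\end{proof}

\begin{proposition}[The generalized Kernel]\label{split}
The space $\Nh:=\ker T^{m_0}\subset\Sh$ has dimension $m_0$, and $\ord f\le2K$ for all $f\in\Nh\setminus\{0\}$. Moreover $\Sh=\Nh\oplus\Rh$ for a subspace $\Rh$ which $T$ maps bijectively onto itself.
\end{proposition}

\begin{proof}
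Put $r:=2K+1$. By Borel's theorem \cite[Thm.~1.2.6]{Hor}, every formal power series is the Taylor series of a smooth section. So $\Sh_r/\Sh_\infty$ is the space of formal power series of order at least $r$. On this space $T$ is bijective, because by \eqref{diag} the equation $Tf=f'$ is solved uniquely degree by degree. With Lemma~\ref{flat}, it follows that $T$ is bijective on $\Sh_r$.

On the finite-dimensional space $\Sh/\Sh_r$, the induced map $\bar T$ is triangular by \eqref{diag}, with exactly $m_0$ zeros on the diagonal. Hence $\Sh/\Sh_r=\bar\Nh\oplus\bar\Rh$, where $\bar\Nh=\ker\bar T^{m_0}$ has dimension $m_0$ and $\bar T$ is bijective on $\bar\Rh$. Let $\Rh\subset\Sh$ be the preimage of $\bar\Rh$. Then $T$ is bijective on $\Rh$, since it is so on $\Sh_r$ and on $\Rh/\Sh_r$. If $T^{m_0}f\in\Sh_r$, there is exactly one $f'\in\Sh_r$ with $T^{m_0}(f-f')=0$. Thus $\Nh$ projects isomorphically onto $\bar\Nh$, and all claims follow.
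\end{proof}

\section{The Inner Product}\label{secform}

We define the \emph{weight} of a series $u=\sum\hbar^ku_k\in\Sh\lau{\hbar^{1/2}}$ by
\[
w(u):=\min\nolimits_k\,(2k+\ord u_k)\in\Z\cup\{\infty\}.
\]

\begin{proposition}[Symmetry and Positivity]\label{pos}
The operator $P$ is symmetric with respect to the form \eqref{form}. If $w(u)<\infty$, then there is $c>0$ with
\[
\langle u,u\rangle=c\,\hbar^{w(u)}+\text{higher powers of }\hbar .
\]
\end{proposition}

\begin{proof}
Let $u,v\in\Sh$. For each real $\hbar>0$, the symmetry of $H_\hbar$ and \eqref{defP} give
\[
\int_U\gamma[P(\chi u),\chi v]\,e^{-2\phi/\hbar}=\int_U\gamma[\chi u,P(\chi v)]\,e^{-2\phi/\hbar}.
\]
The expansion \eqref{laplace} depends only on germs at $p$, so $\langle Pu,v\rangle=\langle u,Pv\rangle$. This extends to series term by term.

Next, let $f\in C_c^\infty(U)$ satisfy $f=f_d+O(|x|^{d+1})$, where $f_d$ is a homogeneous polynomial of degree $d$. Substituting $x=\hbar^{1/2}y$ in \eqref{laplace} and using dominated convergence, we find
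\[
\Ih(f)=\hbar^{d/2}\int_{\R^n}f_d(y)\,e^{-\sum\lambda_jy_j^2}\,\dd y+\text{higher powers of }\hbar .
\]
So the term with index $(k,l)$ in the sum \eqref{form} for $\langle u,u\rangle$ contains no power of $\hbar$ with exponent below $\frac12(2k+\ord u_k)+\frac12(2l+\ord u_l)$. This number is at least $w(u)$, with equality only if both $k$ and $l$ attain the minimum defining $w(u)$. For each of the finitely many such $k$, let $q_k\ne0$ be the lowest homogeneous Taylor term of $u_k$, and put $q:=\sum q_k$. The $q_k$ have different degrees $w(u)-2k$, so $q\neq0$. The coefficient of $\hbar^{w(u)}$ is therefore
\[
c=\int_{\R^n}\gamma_p[q(y),q(y)]\,e^{-\sum\lambda_jy_j^2}\,\dd y>0 .\qedhere
\]
\end{proof}

\section{The formal Eigenvalue Problem}\label{secformal}

In this section, $\eps$ is a formal variable. Later it will be $\hbar$ or $\hbar^{1/2}$.

\begin{lemma}[Invariant Subspaces]\label{lift}
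Let $S=N\oplus R$ be a complex vector space with $m:=\dim N<\infty$, and let $P=\sum_{k\ge0}\eps^kP_k$ with $P_k\in\End(S)$. Suppose that $P_0$ preserves $N$ and $R$, is nilpotent on $N$ and is bijective on $R$. Then there are series
\[
J=\sum\nolimits_{k\ge0}\eps^kJ_k,\quad J_k\in\Hom(N,S),\qquad Q=\sum\nolimits_{k\ge0}\eps^kQ_k,\quad Q_k\in\End(N),
\]
such that $J_0$ is the inclusion, $Q_0=P_0|_N$ and $PJ=JQ$. In particular, $J(N\lau{\eps})$ is a $P$-invariant subspace of $S\lau{\eps}$ of dimension $m$ over $\C\lau{\eps}$.
\end{lemma}

\begin{proof}
The equation $PJ=JQ$ holds at order zero. At order $k\ge1$ it reads
\[
P_0J_k-J_kQ_0-J_0Q_k=\sum_{0<i<k}J_iQ_{k-i}-\sum_{0<i\le k}P_iJ_{k-i}.
\]
The right hand side is known by induction. Write it as $Y_N+Y_R$, with values in $N$ and $R$ respectively. Since $Q_0^m=0$, a solution is
\[
Q_k:=-Y_N,\qquad J_k:=\sum_{i=0}^{m-1}(P_0|_R)^{-i-1}\,Y_R\,Q_0^i .
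\]
Finally, $J$ is injective on $N\lau{\eps}$, because $Jv$ and $v$ have the same lowest term.
\end{proof}

We call a vector space over $\C\lau{\eps}$ with a Hermitian form \emph{Euclidean} if, for each $u\ne0$, the lowest term of $\langle u,u\rangle$ is a positive multiple of an even power of $\eps$. By the binomial series, $\langle u,u\rangle$ then has a non-zero square root in $\R\lau{\eps}$. Hence the Gram--Schmidt process provides an orthonormal basis of every finite-dimensional subspace.

\begin{lemma}[Diagonalization]\label{spectral}
A symmetric operator $P$ on a finite-dimensional Euclidean space $F$ over $\C\lau{\eps}$ has an orthonormal basis of eigenvectors, with eigenvalues in $\R\lau{\eps}$.
\end{lemma}

\begin{proof}
We use induction on $m=\dim F$. In an orthonormal basis, $P$ is a Hermitian matrix. If this matrix is scalar, we are done. Otherwise
\[
P-\tfrac1m\tr P=\eps^k(P_0+\eps P_1+\cdots)
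\]
for some $k\in\Z$, where $P_0$ is a non-zero traceless Hermitian matrix over $\C$. Let $\mu$ be an eigenvalue of $P_0$. Its eigenspace $N$ is a proper subspace of $\C^m$. Lemma~\ref{lift}, applied to $(P_0-\mu)+\eps P_1+\cdots$ and $\C^m=N\oplus N^\perp$, yields a $P$-invariant subspace $F_1\subset F$ with $0<\dim F_1<m$. Then $F=F_1\oplus F_1^\perp$, and $F_1^\perp$ is invariant by symmetry. The induction hypothesis applies to both summands.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

By Prop.~\ref{split}, Lemma~\ref{lift} applies to $P=T+\hbar L$ on $\Sh=\Nh\oplus\Rh$ with $\eps=\hbar$. We obtain power series $J$ and $Q$ in $\hbar$ with $PJ=JQ$. The space
\[
F:=J\bigl(\Nh\lau{\hbar^{1/2}}\bigr)
\]
is $P$-invariant and has dimension $m_0$ over $\C\lau{\hbar^{1/2}}$. Each non-zero $u=Jv\in F$ has the following two properties.
\begin{enumerate}
\item[(a)] The lowest non-zero coefficient of $u$ lies in $\Nh$, so it vanishes at $p$ to order at most $2K$. In particular, $w(u)$ is finite.
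\item[(b)] If $u\in\hbar^k\Sh[[\hbar^{1/2}]]$, then $P^{m_0}u\in\hbar^{k+1}\Sh[[\hbar^{1/2}]]$. Indeed, $P^{m_0}u=JQ^{m_0}v$ and $Q_0^{m_0}=0$.
\end{enumerate}

\medskip\noindent\emph{Properties 1--3.}
By (a) and Prop.~\ref{pos}, $F$ is Euclidean for $\eps=\hbar^{1/2}$ and $P$ is symmetric on $F$. Lemma~\ref{spectral} gives orthonormal $\boldsymbol a_1,\dots,\boldsymbol a_{m_0}\in F$ with $P\boldsymbol a_j=\nu_j\boldsymbol a_j$ and $\nu_j\in\R\lau{\hbar^{1/2}}$. By (b), only positive powers of $\hbar$ occur in $\nu_j$. Thus $\boldsymbol E_j:=\hbar(E_0+\nu_j)$ has the required form, and Properties 1 and 2 hold.

Since $\langle\boldsymbol a_j,\boldsymbol a_j\rangle=1$, Prop.~\ref{pos} shows that $w(\boldsymbol a_j)=0$. So the coefficient of $\hbar^k$ in $\boldsymbol a_j$ vanishes at $p$ to order at least $-2k$. For the lowest non-zero coefficient, (a) then gives $k\ge-K$. This proves that $\boldsymbol a_j$ has the stated form and satisfies Property 3.

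\medskip\noindent\emph{Property 4.}
Suppose that $D\subset\sigma+2\Z$ with $\sigma\in\{0,1\}$, and consider
\[
F':=\hbar^{\sigma/2}J\bigl(\Nh\lau{\hbar}\bigr)\subset F\cap\hbar^{\sigma/2}\Sh\lau{\hbar}.
\]
This is a $P$-invariant space of dimension $m_0$ over $\C\lau{\hbar}$, on which the form takes values in $\C\lau{\hbar}$. It suffices to show that every non-zero $u\in F'$ has even weight. For then $F'$ is Euclidean for $\eps=\hbar$ by Prop.~\ref{pos}, and in the argument above we may apply Lemma~\ref{spectral} to $F'$ in place of $F$. This gives $\boldsymbol a_j\in F'$ and $\nu_j\in\R\lau{\hbar}$.

Let $k$ be the smallest index with $2k+\ord u_k=w(u)$, and put $d:=\ord u_k$. Then $\ord u_{k-i}>d+2i$ for all $i\ge1$. For any $r\in\N$, the coefficient of $\hbar^i$ in $(T+\hbar L)^r$ lowers the order of vanishing by at most $2i$. Hence the coefficient of $\hbar^k$ in $P^ru$ is congruent to $T^ru_k$ modulo $\Sh_{d+1}$. By (b), this coefficient is zero for large $r$. So $T$ is not injective on $\Sh_d/\Sh_{d+1}$, and $d\in D$ by \eqref{diag}. Both $d$ and $2k$ are therefore congruent to $\sigma$ modulo $2$, and $w(u)=2k+d$ is even. This completes the proof. \hfill$\Box$

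\begin{remark}
Both $Q$ and the Gram matrix of $J$ are power series in $\hbar$. Half-integer powers enter only when a vector of odd weight is normalized. The following model shows how they reach the eigenvalues when the parities are mixed. Let $v_1,v_2$ be orthogonal with squared norms $\hbar$ and $\hbar^2$, and let $Qv_1=v_2$ and $Qv_2=\hbar v_1$. Then $Q$ is symmetric, $Q_0$ is a Jordan block, and the eigenvalues are $\pm\hbar^{1/2}$.
\end{remark}

\end{document}
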